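\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Spherical curves with rational arc length are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
We prove that each smooth regular arc on the 2-sphere can be approximated, with any number of derivatives, by arcs of rational spherical curves whose arc length is a rational function of the parameter. This answers a question from L.\,Euler's memoir of 1771: are there algebraic curves on the sphere with algebraic arc length, besides the special epicycloids of Johann Bernoulli? We regard the moving frame of a spherical curve as the attitude of a ball rolling on a plane, and roll the ball along iterated B\"acklund transforms of a circle. For suitable parameters the motion is rational, and we show that these transforms approximate every plane arc. Thus rational rolling motions of a ball are dense as well.
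\end{abstract}

\section{Introduction and background}
An algebraic curve is \emph{algebraically rectifiable} if the length of its arc is an algebraic function of the coordinates of the endpoints. In the plane such curves abound: apart from lines, they are the evolutes of algebraic curves~\cite{humbert}. The search for them on the sphere began in the early XVIIIth century, when Offenburg, varying Viviani's Florentine problem, asked for windows with rectifiable boundary in a spherical dome. After an attempt by J.\,Hermann, a solution was given by Johann Bernoulli~\cite{bernoulli}. It is the path of a point of a great circle rolling on a small circle, the ratio of the radii being rational. We call these curves \emph{classical} (see Example~\ref{ex:classical}).

Euler returned to the subject in~\cite{euler}. In \S1 of that memoir he observes that much effort had produced just this one solution, although problems of this type usually have infinitely many. He asks whether further solutions can be derived, or whether there is a reason for the solution to be unique. We know of no later answer; see~\cite[\S8]{pt} for a recent account of the memoir. The planar recipe does not work here. The arc length $s$ of a spherical evolute is an increment of an \emph{angle}, so that it is $e^{is}$ which is algebraic, and not $s$.

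We answer Euler's question by showing that algebraically rectifiable spherical curves approximate every smooth regular arc in the $C^\infty$ topology (Theorem~\ref{thm:main}). Our curves are rational, and so is their arc length. The simplest new ones are written down in Example~\ref{ex:new}. Table~\ref{tab:known} compares this with earlier results. For rectifiability in non-Euclidean 3-space see~\cite{berwald}.

\begin{table}[h]
\caption{results on algebraically rectifiable curves.}
\label{tab:known}
\begin{center}
\begin{tabular}{|p{1cm}|p{5cm}|p{4.7cm}|}
\hline
Space & Curves obtained & Reference\\
\hline
$\R^2$ & all & Humbert~\cite{humbert}; see also~\cite{st}\\
\hline
$\R^2$ & rational, with rational arc length & Pottmann~\cite{pottmann}\\
\hline
$\R^3$ & all & Darboux, St\"ackel, Salkowski; see the introduction of~\cite{berwald}\\
\hline
$\R^3$ & all rational ones with rational arc length & Schr\"ocker--\v S\'ir~\cite{ss}\\
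\hline
$S^2$ & the classical curves (one rational parameter) & Bernoulli~\cite{bernoulli}, Euler~\cite{euler}\\
\hline
$S^2$ & a $C^\infty$-dense set of rational ones with rational arc length & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}
\end{table}

The results for $\R^3$ do not settle the spherical case. For instance, in~\cite{ss} one prescribes the tangent directions and solves linear equations, whereas lying on a sphere is an additional nonlinear condition.

\textbf{Tools.} Our main tool is the B\"acklund transformation of the modified Korteweg--de Vries equation~\cite{wadati}. Its action on plane curves~\cite[Proposition~4.1]{ikmo} is also known as the \emph{bicycle correspondence}. Its relations to rolling and to Darboux transformations are explained in~\cite{blpt}. Closed transforms of multiply traversed circles are studied in~\cite[\S4]{blpt} and~\cite{clo}, and iterated in~\cite{lpr}; the algebraic part of our proof uses this known mechanism. What we add is the application to Euler's problem and the proof that transforms of circles with the required, rather special, parameters are dense. For approximation theorems of a similar flavor, concerning reflectionless potentials and finite-gap curves, see~\cite{marchenko,grinevich}. We do not use them.

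\textbf{Organization of the paper.} The results and examples are in \S\ref{sec:statements}. In \S\ref{sec:outline} we reduce the results to four propositions. The proofs are in \S\ref{sec:proofs}, and \S\ref{sec:open} lists the remaining questions.

\section{Statements}\label{sec:statements}
``Smooth'' means $C^\infty$, and $r\ge1$ is an integer throughout. An \emph{arc} on the unit sphere $S^2\subset\R^3$ is a smooth immersion $\gamma$ of a segment. Denote by $s$ its arc length, by $T$ the unit tangent, by $N=\gamma\times T$ the unit normal, and by $\kappa$ the geodesic curvature. An arc is \emph{rationally rectifiable} if there is a regular change of parameter after which $s$ and the coordinates of $\gamma$ are real rational functions of the parameter. Such an arc lies on an algebraically rectifiable curve.

\begin{theorem}\label{thm:main}
For each arc $\gamma\colon[0,1]\to S^2$, each $r$, and each $\varepsilon>0$ there is a rationally rectifiable arc $\tilde\gamma\colon[0,1]\to S^2$ with $\|\tilde\gamma-\gamma\|_{C^r}<\varepsilon$. It can be chosen so that its unit normal and the integral of its geodesic curvature are rational functions of the same parameter.
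\end{theorem}

In particular, Offenburg's windows can have approximately any shape.

\begin{corollary}\label{cor:window}
Each smooth embedded closed curve on $S^2$ is a $C^r$-limit of simple loops, each of which is a single rationally rectifiable arc with coinciding endpoints.
\end{corollary}

\begin{remark}
The loops have a corner at the base point. A closed real algebraic curve without singular points is never algebraically rectifiable, by Newton's argument: each turn increases $s$ by the total length, so $s$ takes infinitely many values at one point.
\end{remark}

\begin{remark}
The parallel curve $\gamma\cos\alpha-N\sin\alpha$ has signed arc length $s\cos\alpha+\sin\alpha\int\kappa\,ds$. Hence all regular arcs parallel to $\tilde\gamma$ are rationally rectifiable too.
\end{remark}

We deduce Theorem~\ref{thm:main} from a statement in kinematics. Let a unit ball roll on a horizontal plane without slipping or twisting. Let $F=F_1+iF_2$ be the point of contact, and let $Q\in SO(3)$ be the attitude of the ball. The rows of $Q$ satisfy
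\begin{equation}\label{eq:roll}
q_1'=F_1'q_3,\qquad q_2'=F_2'q_3,\qquad q_3'=-F_1'q_1-F_2'q_2 .
\end{equation}
A \emph{rolling motion} is a smooth map $(F,Q)\colon[0,L]\to\CC\times SO(3)$ satisfying~\eqref{eq:roll} and $|F'|=1$. Its parameter is denoted by $x$, and primes stand for $d/dx$. We call the motion \emph{rational} if $F_1$, $F_2$, and the entries of $Q$ are real rational functions of $\tan cx$ for some $c$ with $0<cL<\pi/2$.

\begin{theorem}\label{thm:roll}
For each $r$, each rolling motion is a $C^r$-limit of rational rolling motions with the same initial position.
\end{theorem}

If $F'=e^{i\theta}$, then by~\eqref{eq:roll} the spherical curve $q_1$ has signed arc length $F_1$. Its tangent indicatrix $q_3$ has unit speed and geodesic curvature $\theta'$.

\begin{example}[the classical curves]\label{ex:classical}
Let $\theta=kx$ with $k>0$. Put $\mu=\sqrt{k^2+1}$ and
$$
u=(-\sin\mu x,\ \cos\mu x,\ 0),\qquad v=\tfrac1\mu(-k\cos\mu x,\ -k\sin\mu x,\ 1).
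$$
A solution of~\eqref{eq:roll} is
\begin{gather*}
q_1=-u\cos kx+v\sin kx,\qquad q_2=-u\sin kx-v\cos kx,\\
q_3=\tfrac1\mu(\cos\mu x,\ \sin\mu x,\ k).
\end{gather*}
The curve $q_1$ has signed arc length $\frac1k\sin kx$, and it is rational if $\mu/k\in\mathbb Q$. These are the classical curves. Their tangent indicatrices are circles.
\end{example}

\begin{example}[the simplest new curves]\label{ex:new}
Keep the above notation. Take $0<\nu<k$, put $\omega=\sqrt{k^2-\nu^2}$, and define a real function $\psi$ by
$$
e^{i\psi}=-e^{ikx}\,\frac{\omega\sin\omega x+i(\nu+k\cos\omega x)}{k+\nu\cos\omega x}.
$$
Then $\psi'=\nu\sin(kx-\psi)$. The curve
$$
\tilde\gamma=\frac{(\nu^2-\cos2\psi)\,q_1-\sin2\psi\;q_2-2\nu\cos\psi\;q_3}{\nu^2+1}
$$
lies on $S^2$, and~\eqref{eq:roll} gives $\tilde\gamma'=\tilde s'\,\tilde T$, where
$$
\tilde s=\frac{\sin kx}{k}-\frac{2\cos\psi}{\nu},\qquad
\tilde T=\frac{2\nu\cos\psi\;q_1+2\nu\sin\psi\;q_2+(\nu^2-1)\,q_3}{\nu^2+1}.
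$$
Since $|\tilde T|=1$, the function $\tilde s$ is the signed arc length. Both $\tilde\gamma$ and $\tilde s$ are rational whenever $\mu/k,\omega/k\in\mathbb Q$. For instance, $k=1/\sqrt3$ and $\nu=1/2$ give $\mu=2k$ and $\omega=k/2$, and everything is rational in $\tan(kx/4)$. The indicatrix $\tilde T$ has nonconstant geodesic curvature $k-2\omega^2/(k+\nu\cos\omega x)$, so $\tilde\gamma$ is not classical.
\end{example}

\section{Outline of the proofs}\label{sec:outline}
Given its initial position, a rolling motion is determined by a smooth real function $\theta$ on $[0,L]$ such that $F'=e^{i\theta}$. We work with these functions.

For $\nu,a\in\R$ the \emph{B\"acklund transform} $\tilde\theta=B_{\nu,a}\theta$ is defined by
\begin{equation}\label{eq:B}
(\theta+\tilde\theta)'=2\nu\sin\frac{\theta-\tilde\theta}{2},\qquad \tilde\theta(0)=\theta(0)+a.
\end{equation}
We call $\nu$ the \emph{parameter} of the transformation. Put
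$$
\psi=\frac{\theta+\tilde\theta}2,\qquad \varphi=\frac{\theta-\tilde\theta}2 .
$$
Then~\eqref{eq:B} becomes the equation $\psi'=\nu\sin(\theta-\psi)$ with $\psi(0)=\theta(0)+a/2$. So $\tilde\theta=2\psi-\theta$ exists on all of $[0,L]$, is unique, and is smooth. The following properties are immediate.
\begin{itemize}
\item[(B1)] The inverse of $B_{\nu,a}$ is $B_{-\nu,-a}$, and $B_{\nu,0}0=0$.
\item[(B2)] The map $(\nu,a,\theta)\mapsto B_{\nu,a}\theta$ is continuous with respect to the $C^r$ norm.
\item[(B3)] The $r$-jet of $B_{\nu,a}\theta$ at $0$ is a real analytic function of $\nu$, $a$, and the $r$-jet of $\theta$ at $0$.
\item[(B4)] $B_{\nu,a}$ commutes with adding constants. If $\theta^\lambda(x):=\theta(x/\lambda)$ for $\lambda\ge1$, then $(B_{\lambda\nu,a}\theta)^\lambda=B_{\nu,a}(\theta^\lambda)$.
\item[(B5)] If $\nu\ne0$ and $F'=e^{i\theta}$, then $\tilde F=F-\frac2\nu e^{i\psi}$ satisfies $\tilde F'=e^{i\tilde\theta}$.
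\end{itemize}

A \emph{chain} is a finite composition of B\"acklund transformations. By (B5), the points $F$ and $\tilde F$ are the ends of a rod of length $2/|\nu|$ whose midpoint moves along the rod. Thus a chain is a train of hinged rods. It transforms the path of the head into the path of the tail.

We let the head run along a circle, $\theta=kx$ with $k>0$. Call $z\in\CC$ \emph{resonant} (for this $k$) if $\sqrt{k^2-z^2}/k$ is a nonzero rational number. Real resonant numbers form a dense subset of $(-k,k)$. The algebraic part of the proof is the following.

\begin{proposition}\label{prp:rational}
Suppose that the imaginary unit $i$ is resonant. Let $\theta$ be the image of the function $kx$ under a chain whose parameters are nonzero, resonant, and have pairwise distinct squares. Then each rolling motion with $F'=e^{i\theta}$ is rational.
\end{proposition}

It remains to make the tail follow a prescribed path. The difficulty is the restriction $|\nu|<k$: each rod is longer than the diameter of the circle, so the head cannot simply pull the train along. We assemble the train from three parts.
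\begin{enumerate}
\item The first part makes the path osculate a line at its initial point.
\item The second part makes the whole path close to this line.
\item The third part turns the line into a path close to the prescribed one.
\end{enumerate}
They are provided by the next three propositions.

\begin{proposition}\label{prp:jet}
For each $k>0$, the chains with parameters in $(-k,k)$ act transitively on the space of $r$-jets of real functions at $0$.
\end{proposition}

\begin{proposition}\label{prp:damp}
Let $\nu>0$, and let $\theta_0$ be a smooth function on $[0,L]$ with zero $r$-jet at $0$. Put $\theta_j=B_{\nu,0}\theta_{j-1}$. Then $\theta_j\to0$ in $C^r[0,L]$.
\end{proposition}

\begin{proposition}\label{prp:train}
For each smooth function $\Theta$ on $[0,L]$ and each $\delta>0$ there is a chain $\mathcal B$ such that $\|\mathcal B0-\Theta\|_{C^r}<\delta$.
\end{proposition}

The parameters in Proposition~\ref{prp:train} are large. This does no harm, because we choose the third part first and $k$ afterwards.

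\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prp:rational}}
Let $R(\alpha)$ be the rotation of $\R^2$ through the angle $\alpha$, and put
$$
S(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{pmatrix}.
$$
Then $S(\alpha)S(\beta)=R(\alpha-\beta)$ and $S(\alpha)=R(\alpha/2)S(0)R(-\alpha/2)$. For $z\in\CC$ denote by $\mathcal L(\theta,z)$ the linear system
$$
\Psi'=\frac z2\,S(\theta)\Psi,\qquad \Psi(x)\in\CC^2 .
$$
The next lemma is the standard Darboux transformation for this system, cf.~\cite{blpt}.

\begin{lemma}\label{lem:darboux}
Let $\tilde\theta=B_{\nu,a}\theta$.
\begin{itemize}
\item[\emph{(i)}] There is a nonzero real solution $\Psi$ of $\mathcal L(\theta,\nu)$ with $e^{i\psi}=\dfrac{\Psi_1+i\Psi_2}{\Psi_1-i\Psi_2}$.
\item[\emph{(ii)}] If $z^2\ne\nu^2$, then $\Psi\mapsto(\nu-zS(\psi))\Psi$ maps the solutions of $\mathcal L(\theta,z)$ bijectively onto those of $\mathcal L(\tilde\theta,z)$.
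\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:darboux}.}
(i) Let $w=(\cos\frac\psi2,\sin\frac\psi2)^T$ and $w^\perp=R(\frac\pi2)w$. We have $S(\theta)w=w\cos\varphi+w^\perp\sin\varphi$ and $w'=\frac\nu2 w^\perp\sin\varphi$. Hence $\Psi=w\exp\bigl(\frac\nu2\int_0^x\cos\varphi\bigr)$ is the required solution.

(ii) Put $D=\nu-zS(\psi)$. Since $\theta=\psi+\varphi$ and $\tilde\theta=\psi-\varphi$, we have
$$
\bigl(S(\psi)\bigr)'=\nu\sin\varphi\;S(\psi+\tfrac\pi2)=\tfrac\nu2\bigl(S(\theta)-S(\tilde\theta)\bigr),
\qquad S(\psi)S(\theta)=S(\tilde\theta)S(\psi).
$$
These identities give $D'+\frac z2DS(\theta)=\frac z2S(\tilde\theta)D$. Finally, $\det D=\nu^2-z^2\ne0$.\qed

\smallskip
\noindent\textbf{Proof of Proposition~\ref{prp:rational}.}
Let $\K=\bigcup_{m\ge1}\CC(e^{ikx/m})$. This is a field of functions of the real variable $x$, closed under complex conjugation. Write $\theta_0=kx$, $\theta_j=B_{\nu_j,a_j}\theta_{j-1}$, and $\theta=\theta_n$. We prove the following two assertions by induction on $j$:
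\begin{itemize}
\item the primitives of $e^{i\theta_j}$ belong to $\K$;
\item if $z$ is resonant and $z^2\notin\{\nu_1^2,\dots,\nu_j^2\}$, then all solutions of $\mathcal L(\theta_j,z)$ have entries in $\K$.
\end{itemize}

For $j=0$ the first assertion is clear. The substitution $\Psi=R(kx/2)\Phi$ turns $\mathcal L(\theta_0,z)$ into $\Phi'=A\Phi$ with the constant matrix $A=\frac12\bigl(zS(0)-kR(\frac\pi2)\bigr)$. Its square is the nonzero scalar $(z^2-k^2)/4$. So the entries of $\Phi$ are linear combinations of $\exp(\pm\frac i2x\sqrt{k^2-z^2})\in\K$, which proves the second assertion.

For the step, apply the inductive hypothesis with $z=\nu_j$. By Lemma~\ref{lem:darboux}(i), we get $e^{i\psi}\in\K$ for $\psi=(\theta_{j-1}+\theta_j)/2$. Hence $S(\psi)$ has entries in $\K$. The two assertions now follow from (B5) and Lemma~\ref{lem:darboux}(ii) respectively.

In particular, $F_1,F_2\in\K$. Since $i$ is resonant and $i^2\ne\nu_j^2$, the matrix solution $U$ of $\mathcal L(\theta,i)$ with $U(0)=\mathrm{Id}$ has entries in $\K$. We pass from $U$ to $Q$ by the covering $SU(2)\to SO(3)$, as in the usual parametrization of rational spherical curves by Pythagorean 4-tuples~\cite{dhj}. Put
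$$
E_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
E_2=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
E_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad X_p=U^{-1}E_pU .
$$
Then $X_p'=\frac i2U^{-1}[E_p,S(\theta)]U$, that is,
$$
X_1'=X_3\cos\theta,\qquad X_2'=X_3\sin\theta,\qquad X_3'=-X_1\cos\theta-X_2\sin\theta .
$$
Thus the matrix with entries $\frac12\tr(X_pE_q)\in\K$ solves~\eqref{eq:roll} and equals the identity at $x=0$. By uniqueness it is $Q(x)Q(0)^{-1}$. So the entries of $Q$ belong to $\K$.

Choose $m>kL/\pi$ such that $F_1$, $F_2$, and the entries of $Q$ lie in $\CC(e^{ikx/m})$. They are then rational functions of $\tan\frac{kx}{2m}$. Being real on an interval, these rational functions are real.\qed

\subsection{Proof of Proposition~\ref{prp:jet}}
Let $J\cong\R^{r+1}$ be the space of $r$-jets at $0$. By (B1) and (B3), the chains with parameters in $(-k,k)$ induce a group of diffeomorphisms of $J$. It suffices to show that each orbit has an interior point: then all orbits are open, and $J$ is connected.

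For $\xi\in J$ and $\boldsymbol\nu=(\nu_0,\dots,\nu_r)$ let $\Delta(\boldsymbol\nu,\xi)$ be the Jacobian determinant at the origin of the map
$$
\R^{r+1}\to J,\qquad(a_0,\dots,a_r)\mapsto B_{\nu_r,a_r}\cdots B_{\nu_0,a_0}\,\xi .
$$
By (B3), the function $\Delta$ is real analytic. We need $\boldsymbol\nu\in(-k,k)^{r+1}$ with $\Delta(\boldsymbol\nu,\xi)\ne0$. By analyticity it is enough to find such $\boldsymbol\nu$ anywhere in $\R^{r+1}$.

First take $\xi=0$ and $\boldsymbol\nu=\boldsymbol\nu^*:=(1,2,\dots,r+1)$. The linearization of~\eqref{eq:B} at $\theta=\tilde\theta=0$ is $(f+\tilde f)'=\nu(f-\tilde f)$. So the variation of $a_j$ produces the function $e^{-\nu_jx}$ at the $j$-th step. Each later step, with parameter $\nu\ne\beta$, sends $e^{-\beta x}$ to
$$
\frac{\nu+\beta}{\nu-\beta}\,e^{-\beta x}+\mathrm{const}\cdot e^{-\nu x}.
$$
Hence the partial derivative in $a_j$ is the jet of a linear combination of $e^{-\nu_jx},\dots,e^{-\nu_rx}$ whose first coefficient is nonzero. The $r$-jets of these $r+1$ exponentials form a Vandermonde matrix. Therefore $\Delta(\boldsymbol\nu^*,0)\ne0$.

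Now let $\xi$ be arbitrary. By (B4) we may assume that its constant term is zero. Then $\xi^\lambda\to0$ as $\lambda\to\infty$, so $\Delta(\boldsymbol\nu^*,\xi^\lambda)\ne0$ for large $\lambda$. The map $\xi\mapsto\xi^\lambda$ is a linear automorphism of $J$. Thus (B4) gives $\Delta(\lambda\boldsymbol\nu^*,\xi)\ne0$.\qed

\subsection{Proof of Proposition~\ref{prp:damp}}\label{sec:damp}
Denote by $|f|_\infty$, $\|f\|$, and $\|f\|_p$ the norms in $C[0,L]$, $L^2[0,L]$, and the Sobolev space $H^p[0,L]$. We use the compactness of the embeddings $H^{p+1}\subset C^p$ and the standard product and interpolation inequalities (see~\cite[Chapter~13]{taylor}):
\begin{align}
\|fg\|_p&\le C\bigl(|f|_\infty\|g\|_p+|g|_\infty\|f\|_p\bigr),\label{eq:moser}\\
\|f\|_p&\le C\|f\|^{1-p/q}\|f\|_q^{p/q}\qquad(0<p<q).\label{eq:interp}
\end{align}

\begin{lemma}\label{lem:energy}
Let $\theta_j=B_{\nu,a_j}\theta_{j-1}$ and $\varphi_j=(\theta_{j-1}-\theta_j)/2$ for $j=1,\dots,n$. Then for each $x\in[0,L]$
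$$
\int_0^x(\theta_n')^2+4\nu\sum_{j=1}^n\bigl(1-\cos\varphi_j(x)\bigr)
=\int_0^x(\theta_0')^2+4\nu\sum_{j=1}^n\bigl(1-\cos\varphi_j(0)\bigr).
$$
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:energy}.} By~\eqref{eq:B}, $(\theta_{j-1}')^2-(\theta_j')^2=4\nu\varphi_j'\sin\varphi_j$. Integrate and sum over $j$.\qed

\begin{lemma}\label{lem:cubic}
If a smooth function $\varphi$ has zero $r$-jet at $0$ and $|\varphi|_\infty\le1$, then
$$
\|\varphi-\sin\varphi\|_r\le C\|\varphi\|^2\,\|\varphi^{(r+1)}\|,
$$
where $C$ depends only on $r$ and $L$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:cubic}.} From~\eqref{eq:moser} we get $\|\varphi^m\|_r\le C^m|\varphi|_\infty^{m-1}\|\varphi\|_r$ by induction on $m$. Summing the Taylor series gives $\|\varphi-\sin\varphi\|_r\le C|\varphi|_\infty^2\|\varphi\|_r$. Since $\varphi(0)=0$, we have $|\varphi|_\infty^2\le2\|\varphi\|\,\|\varphi\|_1$. By~\eqref{eq:interp} with $q=r+1$, we have $\|\varphi\|_1\|\varphi\|_r\le C\|\varphi\|\,\|\varphi\|_{r+1}$. Finally, $\|\varphi\|_{r+1}\le C\|\varphi^{(r+1)}\|$ because the $r$-jet vanishes.\qed

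\smallskip
\noindent\textbf{Proof of Proposition~\ref{prp:damp}.} By (B1) and (B3), all the functions $\theta_j$ and $\varphi_j=(\theta_{j-1}-\theta_j)/2$ have zero $r$-jets at $0$. The constants below do not depend on $j$.

\textit{Step 1: uniform convergence.} Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:sum}
\|\theta_j'\|\le\|\theta_0'\|,\qquad
\sum_{j=1}^\infty\bigl(1-\cos\varphi_j(x)\bigr)\le\frac{\|\theta_0'\|^2}{4\nu}\quad\text{for all }x .
\end{equation}
So the sequence $\varphi_j$ is bounded in $H^1$, hence precompact in $C[0,L]$. By~\eqref{eq:sum}, each of its limit points takes values in $2\pi\mathbb Z$. Such a limit is continuous and vanishes at $0$, so it is zero. Thus $\varphi_j\to0$ uniformly. Integrating~\eqref{eq:B}, we obtain
$$
\theta_j(x)=\nu\int_0^x\sin\varphi_j-\varphi_j(x),
$$
so $\theta_j\to0$ uniformly too. For large $j$ we have $|\varphi_j|_\infty\le1$ and $1-\cos\varphi_j\ge\varphi_j^2/4$. Integrating the second inequality in~\eqref{eq:sum}, we conclude that
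\begin{equation}\label{eq:l2}
\sum_j\|\varphi_j\|^2<\infty .
\end{equation}

\textit{Step 2: a bound in $H^{r+1}$.} Put $b_j=\|\theta_j^{(r+1)}\|^2$. Differentiate~\eqref{eq:B} $r$ times, multiply by $(\theta_{j-1}-\theta_j)^{(r+1)}=2\varphi_j^{(r+1)}$, and integrate. Since $\varphi_j^{(r)}(0)=0$, we get
\begin{align*}
b_{j-1}-b_j&=4\nu\int_0^L\varphi_j^{(r+1)}(\sin\varphi_j)^{(r)}\\
&=2\nu\,\varphi_j^{(r)}(L)^2-4\nu\int_0^L\varphi_j^{(r+1)}(\varphi_j-\sin\varphi_j)^{(r)} .
\end{align*}
By Lemma~\ref{lem:cubic}, for large $j$ this implies
$$
b_j-b_{j-1}\le C\|\varphi_j\|^2\|\varphi_j^{(r+1)}\|^2\le\varepsilon_j(b_{j-1}+b_j),\qquad\varepsilon_j:=C\|\varphi_j\|^2 .
$$
By~\eqref{eq:l2}, the series $\sum\varepsilon_j$ converges. So $b_j\le\frac{1+\varepsilon_j}{1-\varepsilon_j}\,b_{j-1}$ for large $j$, and the sequence $b_j$ is bounded. As the $r$-jets vanish, the sequence $\theta_j$ is bounded in $H^{r+1}$, hence precompact in $C^r$. By Step~1 its only limit point is $0$.\qed

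\subsection{Proof of Proposition~\ref{prp:train}}
We lay a train of many short rods along the prescribed path and pull its head along a line. Then~\eqref{eq:B} becomes a difference scheme for the transport equation. Following Strang's method~\cite{strang}, we compare its solution with an approximate solution of high order. We keep the notation of \S\ref{sec:damp} for norms.

Put $Y=L+1$ and $M=4r+4$. Extend $\Theta$ to a smooth function on $\R$ vanishing on $[Y,\infty)$. For a large integer $n$ put $h=Y/n$ and $\nu=2/h$. All estimates below are uniform in $n$, in $j\le n$, and in $x\in[0,L]$.

\textit{Step 1: an approximate solution.} For smooth functions $W_0,\dots,W_M$ on $\R^2$, set $W=\sum_{p=0}^Mh^pW_p(x,y)$ and
$$
\mathcal E(x,y,h)=\partial_xW(x,y)+\partial_xW(x,y+h)+\frac4h\sin\frac{W(x,y+h)-W(x,y)}2 .
$$
Regarded as a function of three independent variables, $\mathcal E$ extends smoothly to $h=0$. For $p\le M$ its Taylor coefficient at $h^p$ has the form $2(\partial_x+\partial_y)W_p+G_p$. Here $G_0=0$, and $G_p$ is a polynomial in the derivatives of $W_0,\dots,W_{p-1}$. Define successively
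$$
W_0=\Theta(x+Y-y),\qquad W_p=-\frac12\int_0^yG_p(x-y+t,t)\,dt\quad(1\le p\le M).
$$
Then all these coefficients vanish, so $\mathcal E=O(h^{M+1})$ on $[0,L]\times[0,Y]$.

Put $\theta_j^*(x)=W(x,jh)$ and $\varphi_j^*=(\theta^*_{j-1}-\theta^*_j)/2$. On $[0,L]$ we have $\theta_0^*=0$, $\varphi_j^*=O(h)$, and
\begin{equation}\label{eq:approx}
(\theta^*_{j-1}+\theta^*_j)'=2\nu\sin\varphi_j^*+\rho_j,\qquad\rho_j=O(h^{M+1}).
\end{equation}
Moreover, $\theta_n^*\to\Theta$ with all derivatives as $n\to\infty$.

\textit{Step 2: the exact solution.} Let $\theta_0=0$ and $\theta_j=B_{\nu,a_j}\theta_{j-1}$, where $a_j$ is chosen so that $\theta_j(0)=\theta_j^*(0)$. It suffices to prove that the differences $d_j=\theta_j-\theta_j^*$ satisfy $\|d_n\|_{r+1}\to0$.

Put $\varphi_j=(\theta_{j-1}-\theta_j)/2$. By Lemma~\ref{lem:energy},
$$
1-\cos\varphi_j(x)\le\sum_{m=1}^n\bigl(1-\cos\varphi^*_m(0)\bigr)=O(h).
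$$
Since $\varphi_j$ is continuous and $\varphi_j(0)=O(h)$, it follows that $\varphi_j=O(\sqrt h)$. Hence the function $c_j=\int_0^1\cos\bigl(t\varphi_j+(1-t)\varphi_j^*\bigr)\,dt$ satisfies $1-Ch\le c_j\le1$.

\textit{Step 3: an estimate in $L^2$.} Subtracting~\eqref{eq:approx} from~\eqref{eq:B} gives
$$
(d_{j-1}+d_j)'=\nu c_j(d_{j-1}-d_j)-\rho_j .
$$
Multiply by $d_{j-1}+d_j$ and integrate over $[0,L]$. The integral of the left side is nonnegative because $d_{j-1}(0)=d_j(0)=0$. Therefore
$$
\int_0^Lc_jd_j^2\le\int_0^Lc_jd_{j-1}^2+\frac h2\|\rho_j\|\bigl(\|d_{j-1}\|+\|d_j\|\bigr).
$$
The last term is at most $h\bigl(\|\rho_j\|^2+\|d_{j-1}\|^2+\|d_j\|^2\bigr)$. Using the bounds on $c_j$, for small $h$ we get
$$
\|d_j\|^2\le(1+Ch)\|d_{j-1}\|^2+Ch^{2M+3}.
$$
Since $d_0=0$ and $nh=Y$, this yields $\|d_n\|=O(h^{M+1})$.

\textit{Step 4: derivatives.} From~\eqref{eq:B} and $\theta_0=0$ we obtain
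$$
\theta_j'=2\nu\sum_{m=1}^j(-1)^{j-m}\sin\varphi_m .
$$
As $n\nu=O(h^{-2})$, we have $\theta_j'=O(h^{-2})$. Suppose that $\theta_j^{(q)}=O(h^{-2q})$ for $1\le q\le p$ and all $j$. By the chain rule, $(\sin\varphi_m)^{(p)}=O(h^{-2p})$, and the same formula gives $\theta_j^{(p+1)}=O(h^{-2p-2})$. So $\theta_j^{(p)}=O(h^{-2p})$ for each $p\ge1$. In particular, $\|d_n\|_{2r+2}=O(h^{-4r-4})$. By~\eqref{eq:interp},
$$
\|d_n\|_{r+1}^2\le C\|d_n\|\,\|d_n\|_{2r+2}=O(h^{M+1-4r-4})=O(h).
$$
Thus $\theta_n\to\Theta$ in $C^r$.\qed

\subsection{Proof of Theorem~\ref{thm:roll}}
Let $(F,Q)$ be a rolling motion. Write $F'=e^{i\Theta}$ with a smooth real $\Theta$, and fix $\delta>0$.

Take a chain $\mathcal B$ from Proposition~\ref{prp:train}. Take an integer $m\ge2$ so large that all parameters of $\mathcal B$ lie in $(-k,k)$, where $k=(m^2-1)/(2m)$. Then $i$ is resonant, because $\sqrt{k^2+1}=(m^2+1)/(2m)$.

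By Proposition~\ref{prp:jet}, some chain $\mathcal A$ with parameters in $(-k,k)$ takes $kx$ to a function with zero $r$-jet at $0$. By Proposition~\ref{prp:damp}, $(B_{k/2,0})^j\mathcal A(kx)\to0$ in $C^r$. Hence by (B2), for some $j$,
$$
\bigl\|\mathcal B\,(B_{k/2,0})^j\mathcal A(kx)-\Theta\bigr\|_{C^r}<\delta .
$$
We now have one finite chain with all parameters in $(-k,k)$. Real resonant numbers are dense in this interval. So by (B2) we can perturb the parameters to make them nonzero, resonant, and with distinct squares, keeping the last inequality. Let $\theta$ be the image of $kx$ under the perturbed chain.

Let $(\tilde F,\tilde Q)$ be the rolling motion with $\tilde F'=e^{i\theta}$ starting at $(F(0),Q(0))$. It is rational by Proposition~\ref{prp:rational}. As $\delta\to0$, it tends to $(F,Q)$ in $C^r$, since solutions of the linear system~\eqref{eq:roll} depend continuously on its coefficients.\qed

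\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:window}}
\noindent\textbf{Proof of Theorem~\ref{thm:main}.} The frame of $\gamma$ satisfies
$$
\frac{d\gamma}{ds}=T,\qquad\frac{dT}{ds}=-\gamma+\kappa N,\qquad\frac{dN}{ds}=-\kappa T .
$$
Introduce a new parameter $x\in[0,L]$ by $dx=\sqrt{1+\kappa^2}\,ds$. This is a fixed smooth change of parameter, so it suffices to approximate $\gamma$ as a function of $x$. Put
$$
F=s+i\int\kappa\,ds,\qquad(q_1,q_2,q_3)=(\gamma,-N,T).
$$
The frame equations become~\eqref{eq:roll}. Thus $(F,Q)$ is a rolling motion with $F_1'>0$.

By Theorem~\ref{thm:roll} there is a rational rolling motion $(\tilde F,\tilde Q)$ as $C^r$-close to it as we wish. In particular, we may assume that $\tilde F_1'>0$. By~\eqref{eq:roll}, the curve $\tilde\gamma=\tilde q_1$ is an arc on $S^2$ with arc length $\tilde F_1$, unit tangent $\tilde q_3$, and unit normal $-\tilde q_2$. The integral of its geodesic curvature is $\tilde F_2$. All these are rational functions of $\tan cx$, which is a regular parameter on $[0,L]$.\qed

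\smallskip
\noindent\textbf{Proof of Corollary~\ref{cor:window}.} Parametrize the closed curve by a regular map $\gamma(t)$ of period $1$, injective on $[0,1)$. Choose a smooth function $\chi$ with $\chi(t)=t$ on $[-\frac14,\frac14]$ and $\chi=0$ on $[\frac34,\frac54]$. For small $\eta>0$ consider the arc
$$
\gamma_\eta=\gamma\cos(\eta\chi)+N\sin(\eta\chi),\qquad t\in[-\tfrac14,\tfrac54].
$$
In a tubular neighborhood of $\gamma$ it has coordinates $(t\bmod1,\eta\chi(t))$. So its only double point is $\gamma_\eta(0)=\gamma_\eta(1)$, and this crossing is transversal. Every sufficiently $C^1$-close arc also has exactly one double point, at parameter values close to $0$ and $1$. Apply Theorem~\ref{thm:main} to $\gamma_\eta$, keep the part between these two values, and let $\eta\to0$.\qed

\section{Open problems}\label{sec:open}
Theorem~\ref{thm:main} gives a dense set of solutions. It does not give a description of all of them, as Humbert's theorem does in the plane.

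\begin{problem}
Describe all algebraically rectifiable curves on $S^2$. Are there any of positive genus?
\end{problem}

Our proof uses compactness and does not bound the degree.

\begin{problem}
Given an analytic arc, how fast does the least degree of a rationally rectifiable $\varepsilon$-approximation grow as $\varepsilon\to0$?
\end{problem}

The relation to rolling is specific to the sphere.

\begin{problem}
Are arcs of algebraically rectifiable curves dense on each ellipsoid?
\end{problem}

\end{document}
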